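\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{SAC}{Strong Atiyah conjecture}

\newcommand{\gG}{\Gamma}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[A short proof of the Strong Atiyah conjecture for special groups]{A short proof of the Strong Atiyah conjecture for virtually cocompact special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreve proved that the Strong Atiyah conjecture passes to elementary amenable extensions of a good group with a finite classifying space and the factorization property, and hence holds for virtually cocompact special groups. We give short proofs of both theorems, in which one exact sequence from Smith theory replaces stable cohomotopy and spectral sequences.
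\end{abstract}
\maketitle

\section{Introduction}

Atiyah asked in \cite{a76} about the values that $L^2$-Betti numbers can take. Austin \cite{a13} showed that they can be irrational, using groups with finite subgroups of unbounded order. When these orders are bounded, their least common multiple $\lcm G$ is predicted to be a common denominator. Throughout, $K$ is a subfield of $\mathbb{C}$ closed under complex conjugation, and $\dim_G$ is the von Neumann dimension.

\begin{SAC}
If $\lcm G<\infty$, then every $A\in M_n(KG)$, acting on $\ell^2(G)^n$, satisfies
\[
\lcm G\cdot\dim_G(\ker A)\in\BZ .
\]
\end{SAC}

The version for matrices over $\BZ G$ is equivalent to the case $K=\mathbb{Q}$. Known cases include free and elementary amenable groups \cite{l93}, right-angled Artin groups \cite{los12} and locally indicable groups \cite{jl20}. Passing to a finite extension is delicate, because the evident denominator is multiplied by the index even when no torsion is added. Linnell and Schick \cite{ls07} overcame this under hypotheses on pro-$p$ completions, and Schreve \cite{s14} adapted their method to the following two hypotheses.

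A group $H$ is \emph{good} if the map to its profinite completion induces an isomorphism $H^*(\hat H,M)\to H^*(H,M)$ for all finite $H$-modules $M$. It has the \emph{factorization property} if each finite index normal subgroup contains some $V\trianglelefteq H$ with $H/V$ torsion-free elementary amenable.

The purpose of this paper is to give simpler proofs of the two main results of \cite{s14}. The first is stated there for a finite classifying space, but finite dimension will be enough.

\begin{Theorem}\label{main}
Let $H$ be a normal subgroup of $G$ with $Q=G/H$ elementary amenable. Assume that $H$ is good, has the factorization property, and has a finite dimensional classifying space. If the Strong Atiyah conjecture holds for $H$, then it holds for $G$.
\end{Theorem}

The second concerns \emph{cocompact special groups}, that is, fundamental groups of the compact non-positively curved special cube complexes of Haglund and Wise \cite{hw}.

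\begin{Theorem}\label{vcs}
Every virtually cocompact special group satisfies the Strong Atiyah conjecture.
\end{Theorem}

We keep the strategy of \cite{ls07,s14}, which is to find an elementary amenable quotient of $G$ with no excess torsion and then apply a theorem of Linnell. The difficult step is to show, for finite $Q$, that a $p$-subgroup of $Q$ lifts to $G$ if it lifts to every finite quotient between $G$ and $Q$. Both papers do this by comparing the stable cohomotopy of a group with that of its completion. This needs two Atiyah--Hirzebruch spectral sequences, a study of their convergence, and a fixed point theorem of Jackowski \cite{j88} that draws on the Segal conjecture. For residually finite groups, the step can also be deduced from the finer results of Boggi and Zalesskii \cite{bz24}. Those rest on theorems of Brown and Scheiderer about high-degree cohomology, and on an induction through normalizers in $G$ and $\hat G$.

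None of this machinery is used here. The lifts make the $p$-group act on a system of finite covers, goodness makes the system acyclic mod $p$, and Smith's classical argument gives a fixed point. The idea of applying Smith theory to such a system appears in the work of P\'al \cite{p11} on the real section conjecture, which treats groups of prime order acting on finite complexes by means of a spectral sequence. We need all finite $p$-groups and non-compact complexes, and give a direct proof. We also obtain the factorization property for right-angled Artin groups from explicit semidirect products, with no use of amalgams.

Sections 2 and 3 treat goodness and the factorization property. Of their contents, Theorem \ref{main} needs only Lemma \ref{gooderas}. Section 4 reduces Theorem \ref{main} to the lifting statement, which is proved in Section 5. Theorem \ref{vcs} is deduced in Section 6.

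\section{Good groups}

Goodness will enter only through the following consequence, which goes back to Serre \cite[I.2.6]{s97}. The name is borrowed from \cite{p11}.

\begin{Definition}
A group $H$ is \emph{erasable} if $\varinjlim_N H^j(N,\BF_p)=0$ for all $j\ge1$ and all primes $p$, where $N$ runs over the finite index subgroups and the maps are restrictions. In other words, each class of positive degree on a finite index subgroup vanishes on a further finite index subgroup.
\end{Definition}

\begin{Lemma}\label{gooderas}
Good groups are erasable.
\end{Lemma}

\begin{proof}
Let $L$ have finite index in a good group $H$, and let $\alpha\in H^j(L,\BF_p)$ with $j\ge1$. The coinduced module $M=\operatorname{Coind}_L^H\BF_p$ is finite. By Shapiro's lemma, $\alpha$ is obtained from some $\beta\in H^j(H,M)$ by restricting to $L$ and applying an $L$-map $M\to\BF_p$. By goodness, $\beta$ is inflated from a finite quotient $H/N$. So $\beta$ vanishes on $N$, and $\alpha$ vanishes on $L\cap N$.
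\end{proof}

A \emph{virtual retract} of a group is a retract of one of its finite index subgroups.

\begin{Lemma}\label{reteras}
A virtual retract of an erasable group is erasable.
\end{Lemma}

\begin{proof}
Let $r\colon B\to H$ be a retraction, where $B$ has finite index in an erasable group. Let $\alpha$ be a class of positive degree on a finite index subgroup $L\le H$. Then $r^*\alpha$ vanishes on a finite index subgroup $N$ of $r^{-1}(L)$. Since $r^*\alpha$ restricts to $\alpha$ on $L$, the class $\alpha$ vanishes on $L\cap N$.
\end{proof}

The \emph{right-angled Artin group} $A_\gG$ of a finite simplicial graph $\gG$ is generated by the vertices, subject to the relations that adjacent vertices commute. Its Salvetti complex $S_\gG$, a union of one torus for each clique, is a finite classifying space. Lorensen \cite{l08,l10} proved that these groups are good. For completeness we give his Mayer--Vietoris argument in the form we need.

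\begin{Theorem}\label{raageras}
Right-angled Artin groups are erasable.
\end{Theorem}

\begin{proof}
A class of degree one is a homomorphism to $\BF_p$ and vanishes on its kernel, so let $j\ge2$. We induct on the number of vertices, starting from the empty graph. For a vertex $s$ with link $\Lk(s)$, the complex $S_\gG$ is obtained from $S_{\gG-s}$ by attaching $S_{\Lk(s)}\times[0,1]$ along both ends. For $N\trianglelefteq A_\gG$ of finite index, let $S_N$ be the corresponding cover, and let $S'_N$ and $S''_N$ be the preimages of $S_{\gG-s}$ and $S_{\Lk(s)}$. The pair $(S_N,S'_N)$ gives an exact sequence, natural in $N$,
\[
H^{j-1}(S''_N,\BF_p)\to H^j(S_N,\BF_p)\to H^j(S'_N,\BF_p).
\]
It suffices to show that the outer terms have zero direct limit.

The space $S'_N$ is a finite disjoint union of finite covers of $S_{\gG-s}$. Given a class of positive degree on it, induction provides a finite index $L\trianglelefteq A_{\gG-s}$, contained in $N$, on which the class of every component vanishes. Let $r\colon A_\gG\to A_{\gG-s}$ be the retraction killing $s$. Then $N_1=N\cap r^{-1}(L)$ meets $A_{\gG-s}$ in $L$, so the class vanishes on $S'_{N_1}$. The same argument applies to $S''_N$, as $A_{\Lk(s)}$ is also a retract of $A_\gG$.
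\end{proof}

\section{The factorization property}

A map from $A_\gG$ to a finite group is a list of elements, some of which are required to commute. We will lift any such list to a torsion-free virtually abelian group. As in \cite{s14}, we add one generator at a time and use the following classical fact, whose proof is credited there to Farkas and Agol.

\begin{Lemma}\label{free}
The quotient $E/[F,F]$ is torsion-free for every normal subgroup $F$ of a free group $E$.
\end{Lemma}

\begin{proof}
The group $F/[F,F]$ is free abelian, so consider $g\in E\setminus F$. The subgroup $L=\langle F,g\rangle$ is free, and $g$ is nontrivial in its cyclic quotient $L/F$. Hence $g$ has infinite order in the free abelian group $L/[L,L]$. Since $[F,F]\le[L,L]$, no positive power of $g$ lies in $[F,F]$.
\end{proof}

\begin{Theorem}\label{commute}
Let $g_1,\dots,g_n$ be elements of a finite group $P$. There are a torsion-free virtually abelian group $M$, a homomorphism $\varepsilon\colon M\to P$, and elements $m_i\in\varepsilon^{-1}(g_i)$ such that $m_i$ and $m_j$ commute whenever $g_i$ and $g_j$ do.
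\end{Theorem}

\begin{proof}
Let $E$ be the free group on symbols $x_g$, $g\in P$, and let $F$ be the kernel of the map $x_g\mapsto g$ onto $P$. The group $T=E/[F,F]$ is virtually abelian, and is torsion-free by Lemma \ref{free}. Let $\theta\colon T\to P$ be the induced map. The action of $P$ on $E$ given by $a\cdot x_g=x_{aga^{-1}}$ preserves $F$. It therefore descends to $T$, and $\theta(a\cdot t)=a\theta(t)a^{-1}$.

For $n=0$ take $M=1$. Given $\varepsilon'\colon M'\to P$ and $m_1,\dots,m_{n-1}$ for the first $n-1$ elements, let $M'$ act on $T$ through $\varepsilon'$ and put
\[
M=T\rtimes M',\qquad \varepsilon(tm)=\theta(t)\varepsilon'(m),\qquad m_n=x_{g_n}.
\]
The equivariance of $\theta$ makes $\varepsilon$ a homomorphism. For $i<n$ we have $m_im_nm_i^{-1}=x_{g_ig_ng_i^{-1}}$, which equals $m_n$ if $g_i$ commutes with $g_n$. Finally, $M$ is an extension of torsion-free groups, and contains the virtually abelian group $T\times\ker\varepsilon'$ with finite index.
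\end{proof}

\begin{Corollary}\label{factor}
Virtual retracts of right-angled Artin groups have the factorization property.
\end{Corollary}

\begin{proof}
Let $r\colon B\to H$ be a retraction with $B$ of finite index in $A_\gG$, and let $N\trianglelefteq H$ have finite index. Then $r^{-1}(N)$ has finite index in $A_\gG$, so it contains the kernel of a map $f$ from $A_\gG$ to a finite group. Applying Theorem \ref{commute} to the images of the generators gives $h\colon A_\gG\to M$ with $f=\varepsilon h$. The subgroup $V=H\cap\ker h$ lies in $H\cap r^{-1}(N)=N$, and $H/V$ embeds in $M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Say that a group $G$ \emph{has denominator $d$} if $d\cdot\dim_G(\ker A)\in\BZ$ for all square matrices $A$ over $KG$. Von Neumann dimension is unchanged by induction, and is multiplied by the index on restriction to a finite index subgroup \cite[Chapters 1 and 10]{l02}. This has two standard consequences for a subgroup $U\le G$:
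\begin{enumerate}
\item[(a)] if $G$ has denominator $1$, so does $U$;
\item[(b)] if $U$ has denominator $1$ and finite index, then $G$ has denominator $[G:U]$.
\end{enumerate}

The only other fact about $\dim_G$ that we need is Linnell's extension theorem, which is equally the starting point of \cite{ls07} and \cite{s14}. Some such input is unavoidable, since the case $H=1$ of Theorem \ref{main} is Linnell's result for elementary amenable groups.

\begin{Theorem}[{Linnell \cite{l93}; see \cite[Corollary 2.7]{ls07}}]\label{linnell}
Let $d=\lcm G$ be finite. Let $U\trianglelefteq G$ be torsion-free with denominator $1$, and let $G/U$ be elementary amenable. If every subgroup of $G$ that contains $U$ with finite index has denominator $d$, then $G$ has denominator $d$.
\end{Theorem}

In \cite{ls07} this is phrased through traces of projections in division closures. The division closure of $KU$ is a skew field here, so Proposition 2.2 and Lemma 2.3 of that paper translate it into the form above.

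Suppose now that $Q=G/H$ is finite. In view of (b), we want a subgroup $U$ such that the order of every finite subgroup of $G/U$ divides $\lcm G$. The factorization property supplies candidates, and the next theorem tells us how deep to choose one.

\begin{Definition}
Let $N\trianglelefteq G$ with $N\le H$. A \emph{lift} of a subgroup $P\le Q$ to $G/N$ is a homomorphism $P\to G/N$ whose composite with $G/N\to Q$ is the inclusion. We write $\cN$ for the set of those $N$ which have finite index.
\end{Definition}

If $N'\le N$, a lift to $G/N'$ projects to a lift to $G/N$.

\begin{Theorem}\label{lift}
Let $H\trianglelefteq G$ be erasable with a finite dimensional classifying space, and let $Q=G/H$ be finite. If a $p$-subgroup $P\le Q$ lifts to $G/N$ for every $N\in\cN$, then $P$ lifts to $G$.
\end{Theorem}

We postpone the proof to Section 5.

\begin{proof}[Proof of Theorem \ref{main}]
We prove the theorem with ``erasable'' in place of ``good'', which suffices by Lemma \ref{gooderas}. Let $d=\lcm G<\infty$. The group $H$ has finite cohomological dimension, so it is torsion-free and thus has denominator $1$. Since $\lcm E$ divides $d$ for every $E\le G$, Theorem \ref{linnell} with $U=H$ reduces us to the case of finite $Q$.

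For each subgroup $P\le Q$ of prime power order that does not lift to $G$, Theorem \ref{lift} gives $N_P\in\cN$ such that $P$ does not lift to $G/N_P$. Let $N\in\cN$ be the intersection of $H$ with these finitely many subgroups. Then
\begin{equation}\label{deep}
\text{every subgroup of $Q$ of prime power order that lifts to $G/N$ lifts to $G$.}
\end{equation}

Choose $V\trianglelefteq H$ with $V\le N$ and $H/V$ torsion-free elementary amenable. Let $U$ be the intersection of the finitely many $G$-conjugates of $V$. Then $H/U$ embeds in a finite product of copies of $H/V$. Hence $H/U$ is torsion-free and $G/U$ is elementary amenable. By (a), $U$ has denominator $1$.

Let $E/U$ be a finite subgroup of $G/U$, and let $S$ be a Sylow subgroup of $E/U$. As $H/U$ is torsion-free, $S$ maps isomorphically onto a subgroup of $Q$. This subgroup lifts to $G/U$, hence to $G/N$, hence by \eqref{deep} to $G$. So $|S|$ divides $d$ for every $S$, which means that $[E:U]$ divides $d$. By (b), $E$ has denominator $d$, and Theorem \ref{linnell} completes the proof.
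\end{proof}

\section{Proof of Theorem \ref{lift}}

An action on a CW-complex is \emph{admissible} if it permutes the cells and each element that preserves a cell fixes it pointwise. Fixed sets are then subcomplexes. We compute reduced cohomology from the augmented cellular cochain complex, which has $\BF_p$ in degree $-1$. Thus $\tilde H^{-1}(\emptyset,\BF_p)=\BF_p$.

\begin{Definition}
An inverse system $(Y_i)$ of CW-complexes and cellular maps, indexed by a directed set, is \emph{acyclic} if $\varinjlim_i\tilde H^j(Y_i,\BF_p)=0$ for all $j\ge-1$.
\end{Definition}

The terms of an acyclic system are nonempty, since an empty term would force all later terms to be empty. The next lemma is Smith's theorem for inverse systems; compare \cite[Theorem 4.5]{p11}. Its proof is the classical one of Smith and Floyd \cite[Chapter III]{b72}, with a direct limit inserted.

\begin{Lemma}\label{smith}
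Let a finite $p$-group $P$ act admissibly on each term of an acyclic system $(Y_i)$, so that the maps are equivariant. If the dimensions of the $Y_i$ are bounded, then the system of fixed sets $(Y_i^P)$ is acyclic.
\end{Lemma}

\begin{proof}
A nontrivial $p$-group has a normal subgroup $Z$ of order $p$, and $Y_i^P=(Y_i^Z)^{P/Z}$. By induction we may therefore assume that $P=\langle t\rangle$ has order $p$. Then $R=\BF_pP$ equals $\BF_p[\tau]/(\tau^p)$, where $\tau=t-1$. Let $(\rho,\sigma)$ be either of the pairs $(\tau,\tau^{p-1})$ and $(\tau^{p-1},\tau)$.

Write $C_i$ and $D_i$ for the augmented cellular cochain complexes of $Y_i$ and $Y_i^P$. The map $c\mapsto(\sigma c,\,c|_{Y_i^P})$ gives a sequence of complexes
\[
0\to\rho C_i\to C_i\to\sigma C_i\oplus D_i\to0,
\]
natural in $i$. In each degree it is a product over the orbits of cells, with degree $-1$ counting as one fixed cell. A free orbit contributes $0\to\rho R\to R\to\sigma R\to0$, and a fixed cell contributes $0\to0\to\BF_p\to\BF_p\to0$. So the sequence is exact.

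Pass to the direct limits $C$ and $D$. Direct limits are exact and $H^*(C)=0$, so the long exact sequence gives
\[
H^j(\sigma C)\oplus H^j(D)\cong H^{j+1}(\rho C)
\]
for all $j$ and both pairs $(\rho,\sigma)$. By the bound on dimensions, the right side is zero for large $j$. Descending induction on $j$ now shows that $H^j(\tau C)$, $H^j(\tau^{p-1}C)$ and $H^j(D)$ vanish for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We first recall Serre's construction of a finite dimensional contractible admissible $G$-complex on which $H$ acts freely \cite[VIII.3]{b82}. Let $W$ be the universal cover of a finite dimensional simplicial classifying space for $H$, and put
\[
X=\{\phi\colon G\to W \mid \phi(hg)=h\phi(g)\text{ for all }h\in H,\ g\in G\},
\qquad (g\phi)(g')=\phi(g'g).
\]
Evaluation at coset representatives identifies $X$ with the product cell complex $W^{|Q|}$, which is contractible and finite dimensional. Elements of $G$ act by permuting the factors and applying simplicial automorphisms to them, so the action is admissible after barycentric subdivision. The map $\phi\mapsto\phi(1)$ is $H$-equivariant, so $H$ acts freely.

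For $N\in\cN$, the quotient $Y_N=N\backslash X$ is a classifying space for $N$, of the same dimension as $X$, with an admissible action of $G/N$. The coverings $Y_{N'}\to Y_N$ for $N'\le N$ induce the restriction maps in cohomology. Every finite index subgroup of $H$ contains a member of $\cN$, namely its normal core in $G$. Since $H$ is erasable, the system $(Y_N)$ is acyclic.

The lifts of $P$ to $G/N$ form a nonempty finite set, and an inverse limit of nonempty finite sets over a directed set is nonempty. So we can choose lifts $P\to G/N$ compatibly for all $N\in\cN$. Through them $P$ acts on each $Y_N$, and the coverings are equivariant. By Lemma \ref{smith}, $P$ fixes a point $Hx$ of $Y_H$.

Thus each element of $P$ has a representative $g\in G$ with $gx\in Hx$, and after multiplying $g$ by an element of $H$ we have $gx=x$. The image of the stabilizer $G_x$ in $Q$ therefore contains $P$. The map $G_x\to Q$ is injective because $H$ acts freely, and its inverse on $P$ is the required lift.
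\end{proof}

\section{Virtually cocompact special groups}

We use the same two results from the literature as \cite{s14}.

\begin{Theorem}[{Haglund--Wise \cite[Proposition 6.5]{hw}}]\label{retract}
Every cocompact special group has a finite index subgroup that is isomorphic to a virtual retract of a right-angled Artin group.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2]{los12}, \cite{jl20}}]\label{raag}
The Strong Atiyah conjecture is true for every right-angled Artin group.
\end{Theorem}

The first reference covers $K\subseteq\overline{\mathbb{Q}}$. The second covers every $K$, since right-angled Artin groups are locally indicable.

\begin{proof}[Proof of Theorem \ref{vcs}]
Let $G$ be virtually cocompact special. By Theorem \ref{retract} there is a retraction $r\colon B\to H_0$, where $B$ has finite index in some $A_\gG$ and $H_0$ has finite index in $G$. Let $H$ be the normal core of $H_0$ in $G$. It is a retract of $r^{-1}(H)$, and so a virtual retract of $A_\gG$.

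The group $H$ is erasable by Lemma \ref{reteras} and Theorem \ref{raageras}, and it has the factorization property by Corollary \ref{factor}. A cover of $S_\gG$ is a finite dimensional classifying space for $H$. Since $A_\gG$ is torsion-free, Theorem \ref{raag} and (a) show that $H$ satisfies the Strong Atiyah conjecture. Theorem \ref{main}, as proved in Section 4 for erasable groups, now gives the conjecture for $G$.
\end{proof}

\begin{Remark}
The quotients in the proof of Corollary \ref{factor} are virtually abelian. Using them in Section 4 shows that every virtually cocompact special group $G$ has a torsion-free normal subgroup $U$ such that $G/U$ is virtually abelian and $\lcm(G/U)=\lcm G$.
\end{Remark}

\end{document}
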